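# Strongly maximal matchings with real weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni, Berger, Georgakopoulos and Sprüssel proved that a graph whose edge weights take finitely many rational values has a strongly maximal matching. We prove an existence theorem for real weights whose only hypothesis concerns the marginal values of the vertices of infinite degree. From it we determine exactly which sets of weights guarantee a strongly maximal matching in every graph. We also show that the vertex-by-vertex version of our hypothesis suffices for bipartite graphs but not in general.

## 1. Introduction

Graphs are simple and may have any cardinality. Let $G=(V,E)$ be a graph and $w:E\to\mathbb R$. Two matchings $M,N$ are *near* if $M\triangle N$ is finite. In that case put
$$\Delta_w(N,M)=w(N\setminus M)-w(M\setminus N).$$
As in [3], $M$ is *strongly $w$-maximal* if $\Delta_w(N,M)\le0$ for every matching $N$ near $M$. For brevity we call such a matching *optimal*, or *$w$-optimal*.

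### Previous results

Aharoni proved that optimal matchings exist when $w\equiv1$, first for bipartite graphs [1] and then for all graphs [2]. Aharoni and Korman [4] proved a weighted form of König's duality theorem for infinite bipartite graphs with integer weights. For locally finite graphs, existence follows by compactness.

To our knowledge, the best result for general graphs is the following.

**Theorem** (Aharoni, Berger, Georgakopoulos, Sprüssel [3]). *If $w$ takes finitely many values, all rational, then $G$ has an optimal matching.*

The same paper observes that existence can fail with infinitely many values. It also gives a counterexample with weights $\alpha,2\alpha-1,2\alpha$ for one particular irrational $\alpha$. Hollom and Randall Shaw [9] have since shown that even the unweighted theorem fails for 3-uniform hypergraphs.

### New results

For finite $S\subseteq V$, let $\nu(S)$ be the maximum weight of a matching of $G[S]$. The *gain* of $v\in S$ and the *gain set* of $v$ are
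$$g(S,v)=\nu(S)-\nu(S-v),\qquad \Gamma(v)=\{g(S,v): v\in S\subseteq V,\ S\text{ finite}\}.$$

**Theorem 1.** *Let $G$ be a graph with real weights and let $T\subseteq V$. If $G-T$ has an optimal matching and $\bigcup_{v\in T}\Gamma(v)$ is finite, then $G$ has an optimal matching.*

*In particular, $G$ has an optimal matching if the gains of its vertices of infinite degree take finitely many values in total.*

This contains both the theorem of [3] and the locally finite case. It applies, for instance, to unbounded integer weights, provided they are bounded above on the set of edges that meet a vertex of infinite degree. The proof does not use the weighted theorem of [3].

Call $W\subseteq(0,\infty)$ *good* if every graph with weights in $W$ has an optimal matching. Positivity is no restriction, since edges of nonpositive weight can be deleted. We need two definitions.

- The *orbit* $O(W)$ is the smallest set that contains $0$ and is closed under the moves $x\mapsto c-x$, where $c\in W$ and $x\le c$.
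- If $W$ is finite and $b<c$ are its two largest elements, *folding* $W$ means deleting $c$ and inserting $2b-c$ if this number is positive.

**Theorem 2.** *For a nonempty set $W\subseteq(0,\infty)$, the following are equivalent.*

1. *$W$ is good.*
2. *Every subdivision of the star $K_{1,\aleph_0}$ with weights in $W$ has an optimal matching.*
3. *$O(W)$ is finite.*
4. *$W$ is finite, and repeated folding reduces it to a single element.*

**Corollary 3.**

1. *Every set of two positive reals is good.*
2. *For $0<a<b<c$, the set $\{a,b,c\}$ is good if and only if $a+b<c$ or $(c-a)/(c-b)\in\mathbb Q$.*
3. *A finite set of positive reals is good if it lies in an arithmetic progression, or if each element is at least twice the preceding one.*

Thus $\{1,\sqrt2,3\}$ is good and $\{1,\sqrt2,2\}$ is not. For each $k\ge2$, the $k$-tuples of weights covered by [3] form a null set, even after rescaling, whereas the good $k$-tuples contain a nonempty open set. Corollary 11 gives the corresponding classification for the theorem of [3] on perfect and almost perfect matchings.

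One may ask whether it suffices in Theorem 1 that each $\Gamma(v)$ be finite. The answer depends on odd cycles.

**Theorem 4.** *There is a countable graph with positive integer weights, bounded at each vertex, that has no optimal matching. In this graph every $\Gamma(v)$ is finite.*

**Theorem 5.** *Let $G$ be bipartite with real weights. If $\Gamma(v)$ contains no infinite strictly increasing sequence whenever $v$ has infinite degree, then $G$ has an optimal matching.*

A star with strictly increasing positive weights shows that increasing sequences must be excluded. We claim no novelty for the integer case of Theorem 5; see [4].

## 2. Preliminaries

Write $V(M)$ for the set of vertices covered by $M$. The other vertices are *exposed*. Write $M[S]$ for the set of edges of $M$ inside $S$. A set $S$ is *$M$-closed* if no edge of $M$ has exactly one end in $S$. Directly from the definition,
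$$M\text{ is optimal}\iff w(M[S])=\nu(S)\text{ for every finite $M$-closed }S.\tag{1}$$

Considering the possible partners of $v$ gives the standard recursion
$$g(S,v)=\max\bigl(\{0\}\cup\{w(uv)-g(S-v,u):u\in S,\ uv\in E\}\bigr).\tag{2}$$
So gains are nonnegative, and a positive gain of $v$ is at most the weight of some edge at $v$. Also, $\Gamma(v)$ contains $0$ and every positive weight at $v$.

**Locally finite graphs have optimal matchings.** For each finite $S$, choose a maximum-weight matching $M_S$ of $G[S]$. Let $M$ be a cluster point of this net in $\{0,1\}^E$; it is a matching. Suppose that $\Delta_w(N,M)>0$, and let $U$ be the set of ends of the edges in $M\triangle N$. For some $S\supseteq U$, the matching $M_S$ agrees with $M$ on the finitely many edges meeting $U$. Then $M_S\triangle(M\triangle N)$ is a heavier matching of $G[S]$, a contradiction.

Theorem 1 uses two published results.

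**Theorem A** (Edmonds [7]; see [13, Chapters 25–26]). *For a finite graph with real weights there are numbers $y_v\ge0$, a laminar family $\mathcal L$ of odd vertex sets, and numbers $z_K>0$ for $K\in\mathcal L$, such that*
$$y_u+y_v+\sum_{K\in\mathcal L:\ u,v\in K}z_K\ge w(uv)$$
*for every edge $uv$. Moreover, every maximum-weight matching satisfies this with equality on its edges, covers each $v$ with $y_v>0$, and has $(|K|-1)/2$ edges inside each $K\in\mathcal L$.*

**Theorem B** (Aharoni [2], in the form of [3, Lemma 3.5]). *For every matching $L_0$ of a graph there is a matching $L$ with $V(L)\supseteq V(L_0)$ such that $|N\setminus L|\le|L\setminus N|$ for every matching $N$.*

Like [3], we follow the outline of Edmonds' primal–dual method. The new step is Lemma 8, which breaks ties among optimal matchings for arbitrary real weights.

## 3. Dual certificates

A *certificate* consists of numbers $y_v\ge0$ for $v\in V$ and $\zeta(u,v)=\zeta(v,u)\ge0$ for distinct $u,v\in V$, such that:

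- **(D1)** $\zeta(u,v)\ge\min\{\zeta(u,x),\zeta(x,v)\}$ for distinct $u,v,x$;
- **(D2)** $\sigma(uv):=y_u+y_v+\zeta(u,v)-w(uv)\ge0$ for every edge $uv$.

An edge $e$ is *tight* if $\sigma(e)=0$. By (D1), for each $s\ge0$ the relation "$u=v$ or $\zeta(u,v)>s$" is an equivalence relation. We call its classes *$s$-classes*.

A matching $M$ is *compatible* with the certificate if:

- **(C1)** its edges are tight;
- **(C2)** $y_v=0$ for every exposed $v$;
- **(C3)** for every $s\ge0$ and every $s$-class $K$, the matching $M[K]$ misses at most one vertex of $K$.

**Lemma 6.**

(a) *Every optimal matching is compatible with some certificate.*

(b) *If $M$ is compatible with a certificate, then $M$ is optimal. Moreover, every $N$ near $M$ with $\Delta_w(N,M)=0$ is compatible with the same certificate.*

*Proof.* (a) Let $M$ be optimal. If $vv'\in M$, put $h(v)=\zeta(v,v')$ and $m(v)=w(vv')\ge0$. If $v$ is exposed, put $h(v)=m(v)=0$. A vertex $v$ is matched within its $s$-class exactly when $h(v)>s$. So, given (D1), condition (C3) is equivalent to
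$$\zeta(u,v)\le\max\{h(u),h(v)\}\quad\text{for all distinct }u,v.\tag{3}$$

Let $S$ be finite and $M$-closed. Apply Theorem A to $G[S]$, in which $M[S]$ has maximum weight. Put $\zeta(u,v)=\sum_{K\ni u,v}z_K$. Then (D2), (C1) and (C2) hold on $S$.

The members of $\mathcal L$ containing a vertex $x$ form a chain. Those that also contain $u$, and those that also contain $v$, are two final segments of this chain. Every set in the shorter segment contains both $u$ and $v$, which gives (D1).

If $\zeta(u,v)>0$, then one of $u,v$ is matched inside the smallest member of $\mathcal L$ containing both. This gives (3).

These conditions imply
$$0\le y_v\le m(v),\qquad 0\le\zeta(u,v)\le\max\{m(u),m(v)\}.$$
Consider the compact product of these intervals over all vertices and pairs of $G$. Each instance of (D1), (D2), (C1), (C2) and (3) defines a closed subset. Finitely many instances involve only the vertices of some finite $M$-closed set, so they can be satisfied together. By compactness, all instances can.

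(b) Let $N$ be near $M$. For an $s$-class $K$, put
$$d(K)=|(N\setminus M)[K]|-|(M\setminus N)[K]|.$$
If $M[K]$ misses $e\le1$ vertices of $K$, then $N[K]$ misses $e-2d(K)$. Hence $d(K)\le0$.

Let $D(s)\le0$ be the sum of $d(K)$ over all $s$-classes. Equivalently,
$$D(s)=|\{uv\in N\setminus M:\zeta(u,v)>s\}|-|\{uv\in M\setminus N:\zeta(u,v)>s\}|.$$
This is a right-continuous step function. By (C1) and (C2),
$$\Delta_w(N,M)=-\sum_{f\in N\setminus M}\sigma(f)-\sum_{v\in V(M)\setminus V(N)}y_v+\int_0^\infty D(s)\,ds.$$
All three terms are nonpositive, so $M$ is optimal.

If $\Delta_w(N,M)=0$, all three terms vanish. The first two give (C1) and (C2) for $N$. By right-continuity, $D(s)=0$ for every $s\ge0$. So every $d(K)$ is zero, which gives (C3) for $N$. ∎

## 4. Breaking ties

**Lemma 7.** *Let $L_0$ be a matching of a graph $Q$, and let $R\subseteq V(Q)$. There is a matching $L$ covering $V(L_0)\cap R$ such that no matching $L'$ near $L$ satisfies $V(L')\cap R\supsetneq V(L)\cap R$.*

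*Proof.* Form $Q^+$ by adding all missing edges between vertices outside $R$. Apply Theorem B to $L_0$ in $Q^+$, obtaining $L^+$. This matching exposes at most one vertex outside $R$.

Suppose a matching $N$ of $Q^+$ is near $L^+$ and covers $V(L^+)\cap R$ together with $d$ further vertices of $R$. It exposes finitely many vertices outside $R$. Pair up all but at most one of them to obtain $N'$. Counting covered vertices gives
$$d-1\le2\bigl(|N'\setminus L^+|-|L^+\setminus N'|\bigr)\le0.$$
So $d\le1$, and we may choose $N$ with $d$ maximum.

Put $L=N\cap E(Q)$, so that $V(L)\cap R=V(N)\cap R$. Suppose $L'$ is as in the statement. Add to $L'$ all edges of $N\setminus L$ that avoid $V(L')$. The result is a matching near $N$ with a larger value of $d$, a contradiction. ∎

**Lemma 8.** *Suppose that $G$ has a $w$-optimal matching, and let $T\subseteq V$. Then $G$ has a $w$-optimal matching $M^*$ such that no matching $N$ near $M^*$ satisfies*
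$$\Delta_w(N,M^*)=0\quad\text{and}\quad V(N)\cap T\supsetneq V(M^*)\cap T.\tag{4}$$

*Proof.* Fix an optimal matching $M$ and, by Lemma 6(a), a certificate compatible with it. Call the $0$-classes *blocks*. Every $s$-class lies in a block.

A *state* of a block $K$ is a matching $F$ of tight edges in $G[K]$ such that, for every $s\ge 0$ and every $s$-class $K'\subseteq K$, the matching $F[K']$ misses at most one vertex of $K'$. In particular $F$ misses at most one vertex of $K$. Such a vertex is the *port* of $F$.

Call $K$ *free* if it has a state with no port, or a state whose port $p$ satisfies $y_p=0$ and $p\notin T$. Let $R$ be the set of blocks that are not free.

Define a graph $Q$ on the blocks. Two blocks are adjacent if a tight edge joins the port of some state of one to the port of some state of the other.

If $N$ is compatible, then each $N[K]$ is a state, and an edge of $N$ can leave $K$ only at its port. So the edges of $N$ between blocks give a matching $\pi(N)$ of $Q$. We claim:

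> $(*)$ If $N$ is compatible and $K\in R$ is exposed by $\pi(N)$, then $N$ exposes exactly one vertex of $K$, and this vertex lies in $T$.

Indeed, $N[K]$ has a port $p$ because $K$ is not free. No edge of $N$ leaves $K$, so $p$ is exposed and $y_p=0$. Since $K$ is not free, $p\in T$.

Apply Lemma 7 to $Q$, $R$ and $\pi(M)$, obtaining $L$. Build $M^*$ as follows.

- For each edge of $L$, take a tight edge and two states witnessing it.
- For each free block exposed by $L$, take a state witnessing that it is free.
- For each $K\in R$ exposed by $L$, take $M[K]$. Such a block is also exposed by $\pi(M)$, so the port $p$ of $M[K]$ has $y_p=0$ and $p\in T$.

Then $M^*$ is compatible, hence optimal, and $\pi(M^*)=L$. It exposes exactly one vertex of $T$ in each block of $R\setminus V(L)$, and no other vertex of $T$.

Suppose that $N$ satisfies (4). By Lemma 6(b) it is compatible, and $\pi(N)$ is near $L$. The vertices of $T$ exposed by $N$ form a proper subset of those exposed by $M^*$. By $(*)$, it follows that $R\setminus V(\pi(N))$ is a proper subset of $R\setminus V(L)$. This contradicts the choice of $L$. ∎

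## 5. Proof of Theorem 1

We may assume $T\ne\emptyset$. Put
$$\Gamma=\bigcup_{v\in T}\Gamma(v),\qquad C=\{(\gamma+\gamma')/2:\gamma,\gamma'\in\Gamma\}.$$
The set $C$ is finite and contains $\Gamma$. Its least element is $0$, and its greatest is $t_0=\max\Gamma$.

For $t\ge0$ define $w_t(e)=w(e)-t|e\cap T|$. For a finite matching $N$, put $\tau(N)=|V(N)\cap T|$, so that $w_t(N)=w(N)-t\tau(N)$. The symbols $\nu$ and $g$ still refer to $w$.

**Lemma 9.** *Let $S$ be finite and $r>0$. Suppose that $M$ and $N$ both have maximum $w_r$-weight in $G[S]$, and that $\tau(N)>\tau(M)$. Then:*

(a) *some matching $N'$ of maximum $w_r$-weight in $G[S]$ satisfies $V(N')\cap T\supsetneq V(M)\cap T$;*

(b) *$r\in C$.*

*Proof.* Switching $M$ along one component of $M\triangle N$ cannot increase its $w_r$-weight. These changes sum to zero, so each is zero.

Some switch increases $\tau$; let $N'$ be its result. The component is a path, and only its two ends change between covered and exposed. Therefore $V(N')\cap T$ consists of $V(M)\cap T$ and a set $X$ of one or two further vertices. This proves (a).

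Let $S'=(S\setminus T)\cup(V(N')\cap T)$. Among the matchings of $G[S']$, the matching $N'$ maximizes both $w_r$ and $\tau$. Hence it maximizes $w=w_r+r\tau$. In the same way, $M$ maximizes $w$ in $G[S'\setminus X]$. Thus
$$r|X|=w(N')-w(M)=\nu(S')-\nu(S'\setminus X).$$
Deleting the vertices of $X$ one at a time writes the right side as a sum of $|X|$ elements of $\Gamma$. So $r\in C$. ∎

We show by downward induction that $G$ has a $w_t$-optimal matching for every $t\in C$. The case $t=0$ is the first assertion of Theorem 1.

*Base case.* Let $M_0$ be optimal in $G-T$, and let $S$ be finite and $M_0$-closed. Let $N$ be a matching of $G[S]$. Adding the vertices of $V(N)\cap T$ to $S\setminus T$ one at a time shows that $w(N)\le\nu(S\setminus T)+t_0\tau(N)$. Hence
$$w_{t_0}(N)\le\nu(S\setminus T)=w_{t_0}(M_0[S]).$$
By (1), $M_0$ is $w_{t_0}$-optimal in $G$.

*Inductive step.* Let $s<t$ be consecutive elements of $C$, and suppose a $w_t$-optimal matching exists. Let $M^*$ be given by Lemma 8 for $w_t$ and $T$. We show that $M^*$ is $w_s$-optimal.

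Let $S$ be finite and $M^*$-closed. Consider the convex piecewise linear function $r\mapsto\max_N w_r(N)$, where $N$ ranges over the matchings of $G[S]$. At a breakpoint there are two maximizers with different values of $\tau$. By Lemma 9(b), there is no breakpoint in $(s,t)$. So one matching $N$ is a maximizer throughout $[s,t]$.

Both $N$ and $M^*[S]$ are maximizers at $t$. If $\tau(N)>\tau(M^*[S])$, then replacing $M^*[S]$ by the matching from Lemma 9(a) contradicts the choice of $M^*$. So $\tau(N)\le\tau(M^*[S])$, and
$$w_s(M^*[S])=w_t(M^*[S])+(t-s)\tau(M^*[S])\ge w_t(N)+(t-s)\tau(N)=w_s(N).$$
By (1), $M^*$ is $w_s$-optimal. This completes the induction.

For the second assertion, let $T$ be the set of vertices of infinite degree. Then $G-T$ is locally finite and so has an optimal matching. ∎

## 6. The good sets of weights

On the differences $\max W-x$, folding acts as the fully subtractive Euclidean algorithm. Reductions of this kind appear in circle percolation [11] and in extensions of the Fine–Wilf theorem [5]. We prove what we need directly.

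**Lemma 10.** *Let $W'$ be obtained by folding $W$, and let $c=\max W$. Then*
$$O(W)=O(W')\cup\bigl(c-O(W')\bigr),\qquad c\in O(W)\setminus O(W').$$

*Proof.* Let $b$ be the second largest element of $W$, and put $O'=O(W')$. Since $O'\subseteq[0,b]$, the second assertion holds.

If $0\le x\le2b-c$, then
$$x\mapsto b-x\mapsto c-b+x\mapsto2b-c-x$$
is a sequence of legal moves using $b,c,b$. So $O'\subseteq O(W)$, and hence also $c-O'\subseteq O(W)$.

Next we claim that if $x\in O'$ and $c-x\le b$, then $c-x\in O'$. Here $c\le b+x\le2b$. If $c=2b$, then $c-x=x=b$. Otherwise
$$x\mapsto b-x\mapsto b-c+x\mapsto c-x$$
is a sequence of legal moves using $b,2b-c,b\in W'$. This proves the claim.

By the claim, every element of $O'\cup(c-O')$ that is at most $b$ lies in $O'$. So this union is closed under the moves from $W\setminus\{c\}\subseteq W'$. It is also closed under $x\mapsto c-x$, so it contains $O(W)$. ∎

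### Proof of Theorem 2

**(3)⇒(1).** By the recursion (2) and induction on $|S|$, every gain in a graph with weights in $W$ lies in $O(W)$. Apply Theorem 1.

**(1)⇒(2)** is immediate.

**(2)⇒(3).** Suppose that $O(W)$ is infinite. It then contains a strictly monotone sequence $(x_n)$ of positive numbers. If this sequence decreases, choose $c\in W$ with $c\ge x_1$ and use $(c-x_{n+1})$ instead. So we may assume $0<x_1<x_2<\cdots$.

Every element of $O(W)$ is the gain of the first vertex of a finite path with weights in $W$. Indeed, the one-vertex path realizes $0$, and prefixing an edge of weight $c\ge x$ changes the gain from $x$ to $c-x$.

Take disjoint paths $P_n$ realizing $x_n$, and identify their first vertices to a single vertex $v$. Let $M$ be any matching of this subdivided star. Choose $i$ such that $v$ is exposed or matched into $P_i$. The set $S=V(P_i)\cup V(P_{i+1})$ is $M$-closed. With $\mu=\nu(V(P_i)-v)+\nu(V(P_{i+1})-v)$, we have
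$$w(M[S])\le\mu+x_i<\mu+x_{i+1}\le\nu(S).$$
So $M$ is not optimal.

**(3)⇔(4).** We have $W\subseteq O(W)$. By Lemma 10, folding strictly decreases the size of a finite orbit. So if $O(W)$ is finite, then $W$ is finite and folding must stop, which happens only at a single element.

Conversely, $O(\{c\})=\{0,c\}$, and by Lemma 10 undoing a fold at most doubles the size of the orbit. ∎

### Proof of Corollary 3

Suppose $W$ is a finite subset of $\alpha+\beta\mathbb Z$, where $\beta>0$. Folding preserves this property and lowers the maximum by at least $\beta$, so it terminates. If each element is at least twice the preceding one, folding just deletes the maximum. This proves parts 3 and 1.

For part 2, put $p=c-b$, $q=c-a$ and $d=c-p-q=a+b-c$. By part 1, the set is good exactly when folding eventually leaves fewer than three elements.

As long as three elements remain, folding replaces $\{p,q\}$ by $\{p,q-p\}$, where $p$ always denotes the smaller member. It leaves $d$ unchanged. The number of elements drops exactly when the new element coincides with $a$ or is nonpositive, that is, when
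$$q=2p\qquad\text{or}\qquad 2b-c=d+q-p\le0.$$

If $q/p$ is rational, the Euclidean algorithm reaches the first condition, unless the second occurs earlier. If $q/p$ is irrational, the first condition never occurs, and the Euclidean algorithm sends $p$ and $q$ to zero. The second condition then occurs if and only if $d<0$. ∎

### Perfect and almost perfect matchings

Call a matching *spanning* if it exposes at most one vertex. A spanning matching $M$ is *strongly minimal* if $\Delta_w(N,M)\ge0$ for every spanning $N$ near $M$. The second main theorem of [3] provides such a matching in every complete graph with finitely many weights, all rational.

**Corollary 11.** *Let $\emptyset\ne W\subseteq\mathbb R$. Every complete graph with weights in $W$ has a strongly minimal spanning matching if and only if $W$ is finite and the set $W^*=\{\max W-x:x\in W\}\setminus\{0\}$ is good. In particular, this holds for any three real weights.*

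*Proof.* If $W$ is infinite, take a strictly monotone sequence $(x_i)$ in $W$. Weight the complete graph on $\mathbb N$ by $w(ij)=\min\{x_i,x_j\}$. A spanning matching contains edges $ij,kl$ with $i<j<k<l$. Replacing them by $ik,jl$ lowers the weight.

Now let $W$ be finite. Given a complete graph with weights $w$ in $W$, put $u=\max W-w\ge0$. By parity, near spanning matchings satisfy $|N\setminus M|=|M\setminus N|$, so $\Delta_u(N,M)=-\Delta_w(N,M)$. Any matching near a spanning matching can be made spanning by adding finitely many edges. Hence a spanning matching is strongly minimal if and only if it is $u$-optimal.

Let $H$ be the spanning subgraph formed by the edges with $u>0$. A matching $M$ is $u$-optimal if and only if $M\cap E(H)$ is $u$-optimal in $H$, because the finitely many zero-weight edges obstructing an improvement can be discarded.

An optimal matching of $H$ extends to a spanning matching by zero-weight edges. So a strongly minimal spanning matching exists exactly when $H$ has an optimal matching. Finally, the graphs $H$ that arise are exactly the graphs with weights in $W^*$. ∎

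## 7. Proof of Theorem 4

The construction is modelled on Yablo's paradox [14]. For $m\ge1$, let $I_m=\{2^m,\dots,2^{m+1}-1\}$. Take vertices $b_j$ for $j\ge1$. For each $m\ge1$ and $1\le j<2^m$, add vertices $c_{m,j},d_{m,j}$ and the following edges.

| Edge | Weight |
|---|---|
| $b_j\,d_{m,j}$ | $4^j$ |
| $d_{m,j}\,c_{m,j}$ | $2\cdot4^j$ |
| $c_{m,j}\,b_i$, for each $i\in I_m$ | $4^{2^m}-4^j$ |

Only the vertices $b_j$ have infinite degree, and all weights at $b_j$ are at most $4^j$. So every gain set is a bounded set of integers.

Suppose that $M$ is optimal. Call $j$ *active* if $b_j$ is matched to some $d_{m,j}$. Call $c_{m,j}$ *taken* if it is matched to some $b_i$.

(i) *If $b_jd_{m,j}\in M$, then $c_{m,j}$ is taken.* Otherwise $c_{m,j}$ is exposed, and we can replace $b_jd_{m,j}$ by the heavier edge $d_{m,j}c_{m,j}$.

(ii) *If $c_{m,j}$ is taken, then $j$ is active.* Otherwise $d_{m,j}$ is exposed, and $b_j$ is exposed or matched by an edge of weight less than $4^j$. Matching $b_j$ to $d_{m,j}$ instead improves $M$.

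(iii) *If $c_{m,k}$ is taken and $j<k$, then $c_{m,j}$ is taken.* Otherwise move the partner of $c_{m,k}$ to $c_{m,j}$, deleting $c_{m,j}d_{m,j}$ if it lies in $M$. The weight increases by at least $4^k-4^j-2\cdot4^j>0$.

By (i), (iii) and (ii), the active indices form an initial segment of the positive integers. Some index $j$ is inactive: if $1$ is active, then (i) gives a taken vertex, whose partner has an inactive index.

Choose $m$ with $2^m>j$. All $2^m$ indices $i\in I_m$ are inactive. So the corresponding vertices $b_i$ can be matched only to the $2^m-1$ vertices $c_{m,k}$, and some such $b_i$ is exposed.

By (ii), $c_{m,j}$ is not taken. Add $b_ic_{m,j}$ to $M$, deleting $c_{m,j}d_{m,j}$ if it lies in $M$. The weight increases by at least $4^{2^m}-3\cdot4^j>0$, a contradiction. ∎

## 8. Proof of Theorem 5

We use three classical facts about a bipartite graph with sides $A,B$.

- There are a matching and a vertex cover such that the cover consists of exactly one end of each edge of the matching (Aharoni [1]).
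- A set $Z\subseteq A$ of vertices of finite degree can be covered by a matching if $|N(Z')|\ge|Z'|$ for all finite $Z'\subseteq Z$ (M. Hall [8]).
- If $A'\subseteq A$ and $B'\subseteq B$ can each be covered by a matching, then so can $A'\cup B'$ (the Cantor–Bernstein argument; see [12]).

The idea of raising prices comes from finite auctions [6]. Equation (6) below is an infinite version of the description of maximal prices in [10].

Let $G$ satisfy the hypothesis and have sides $A,B$. If $v$ has infinite degree, every nonempty subset of $\Gamma(v)$ has a maximum. In particular, the weights at every vertex are bounded above.

For *prices* $p:B\to[0,\infty)$ and $a\in A$, put
$$u_p(a)=\sup\bigl(\{0\}\cup\{w(ab)-p(b):ab\in E\}\bigr).$$
Then $y=(u_p,p)$ and $\zeta=0$ form a certificate. Call $(M,p)$ *fair* if $M$ is a matching of tight edges that covers every $b$ with $p(b)>0$. Equivalently, $p$ vanishes on the exposed vertices of $B$, and
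$$p(b)\le w(ab),\qquad p(b)\le p(b')+w(ab)-w(ab')\qquad(ab\in M,\ ab'\in E).\tag{5}$$

For fixed $M$, these conditions are preserved by pointwise suprema. So if $M$ has fair prices, it has greatest fair prices $p$. We then call $(M,p)$ *full*. Call a finite $M$-closed subset of $V(M)\cup B$ *admissible* for $M$.

**Step 1. If $(M,p)$ is full, then for every $b\in B$,**
$$p(b)=\inf\{g(S,b):S\text{ admissible},\ b\in S\}.\tag{6}$$

Write $y(S)=\sum_{v\in S}y_v$. Every finite $S$ satisfies $\nu(S)\le y(S)$. If $S$ is admissible, then $w(M[S])=y(S)=\nu(S)$. Hence $g(S,b)\ge p(b)$.

For the converse, form a digraph on $B\cup\{*\}$ with the following arcs, all of nonnegative length.

- An exposed $b$ has an arc to $*$ of length $0$.
- If $ab\in M$, then $b$ has an arc to $*$ of length $u_p(a)$.
- If $ab\in M$ and $b'\ne b$ is a neighbour of $a$, then $b$ has an arc to $b'$ of length $\sigma(ab')$.

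Let $\delta(b)$ be the infimum of the lengths of finite paths from $b$ to $*$. By the triangle inequality and (5), the pair $(M,p+\delta)$ is fair. So $\delta=0$.

Take a path $b=b_0,\dots,b_k,*$ of length $\ell$. Let $S$ consist of the $b_i$ and their partners. Delete the edge of $M$ at $b_k$, if there is one, and move the partner of $b_i$ to $b_{i+1}$ for each $i<k$. By telescoping, this gives a matching of $G[S-b]$ of weight $\nu(S)-p(b)-\ell$. Hence $g(S,b)\le p(b)+\ell$. Since $\ell$ can be arbitrarily small, (6) follows.

**Step 2. There is a fair pair $(M,p)$ such that no fair pair $(M',p')$ has $p'\ge p$ and $p'\ne p$.**

Write $(M,p)\preceq(M',p')$ if $p\le p'$ and every $b$ with $p(b)=p'(b)$ has the same partner in both matchings, or is exposed in both. This is a partial order on fair pairs. Every fair pair lies below a full pair, and $(\emptyset,0)$ is full.

Let $(M_i,p_i)$ be a nonempty chain of full pairs, and put $p=\sup_i p_i$, which is finite. Suppose $b$ has infinite degree. By (6), each $p_i(b)$ is the infimum of a subset of $\Gamma(b)$. If these values contained a sequence $x_1<x_2<\cdots$, we could choose gains in each $[x_n,x_{n+1})$, contrary to the hypothesis. So the price of $b$, and therefore its partner, is eventually constant.

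Take an ultrafilter on the chain containing all nonempty final segments. Along it, every $b\in B$ has a limiting partner or is exposed in the limit, since a vertex of finite degree has only finitely many options. This defines a matching $M$. The fairness conditions pass to the limit, so $(M,p)$ is fair. If $p_i(b)=p(b)$, the partner of $b$ is constant from $i$ onwards. So $(M,p)$ is an upper bound for the chain, and it lies below a full pair.

Zorn's lemma now gives a maximal full pair $(M,p)$, which is also maximal among fair pairs. Let $(M',p')$ be fair with $p'\ge p$, and put $Y=\{b:p'(b)>p(b)\}$. Let $M''$ consist of the edges of $M'$ at $Y$ and the edges of $M$ at $B\setminus Y$.

An edge $ab$ of the first kind has $u_{p'}(a)<u_p(a)$. An edge of the second kind has $u_{p'}(a)=u_p(a)$ and is tight for $p'$. So $M''$ is a matching, $(M'',p')$ is fair, and $(M,p)\preceq(M'',p')$. Maximality gives $p'=p$.

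**Step 3. For this $(M,p)$, every vertex of $A^+=\{a:u_p(a)>0\}$ meets a tight edge.**

This is clear if $a$ is covered by $M$ or has finite degree. Otherwise, (2) and (6) show that $u_p(a)=\sup_S g(S+a,a)$, where $S$ ranges over the admissible sets. The supremum is attained, by the hypothesis on $\Gamma(a)$. So for some $S$ and $b$,
$$u_p(a)=w(ab)-g(S,b)\le w(ab)-p(b).$$
Thus $ab$ is tight.

**Step 4. Some matching of tight edges covers $A^+$.**

Suppose not. Apply Aharoni's theorem to the graph of tight edges between $A^+$ and $B$. Let $X$ be the part of the cover in $B$, and let $Z$ be the part of $A^+$ outside the cover.

All tight neighbours of $Z$ lie in $X$, and some tight matching $L$ matches $X$ into $Z$. Also, $A^+\setminus Z$ is matched into $B\setminus X$ by tight edges. Consequently, no tight matching covers $Z$.

*Case 1: every vertex of $Z$ has finite degree in $G$.* By Hall's theorem, there is a minimal finite $Z'\subseteq Z$ whose set $X'$ of tight neighbours is smaller than $Z'$. By Step 3, $X'\ne\emptyset$. By minimality, all but one vertex of $Z'$ can be matched onto $X'$ by tight edges.

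Replace the edges of $M$ at $X'$ by these edges. The result is a matching, because the $M$-partners of vertices outside $X'$ do not lie in $Z'$. Raise the prices on $X'$ by some $\varepsilon>0$ smaller than $u_p(a)$ for every $a\in Z'$ and smaller than $\sigma(e)$ for every non-tight edge $e$ at $Z'$. The new pair is fair, contradicting Step 2.

*Case 2: some $a\in Z$ has infinite degree.* By Step 3, after changing one edge of $L$ if necessary, we may assume that $ab\in L$ for some $b\in X$. Replace the edges of $M$ at $X$ by $L$. As in Case 1, the result $M'$ is a matching. The pair $(M',p)$ is fair, and by Step 2 it is full.

For every $S\ni b$ admissible for $M'$, the matching $M'[S]$ has maximum weight and contains $ab$. Hence
$$g(S,b)+g(S-b,a)=\nu(S)-\nu(S-a-b)=w(ab).$$
The second summand attains a maximum as $S$ varies. So the infimum in (6) is attained, say at $S$, and $\nu(S-b)=y(S-b)$.

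A maximum-weight matching of $G[S-b]$ therefore uses only tight edges and covers $A^+\cap S$. In particular, it matches the $|X\cap S|$ partners of $X\cap S$ under $L$ into $(X\cap S)-b$. This is impossible, and Step 4 is proved.

Finally, $M$ is a tight matching covering $\{b:p(b)>0\}$. By Step 4 and the Cantor–Bernstein argument, some tight matching covers every vertex with $y_v>0$. It is optimal by Lemma 6(b). ∎

We do not know whether "finite" in Theorem 1 can be weakened to "containing no infinite strictly increasing sequence".
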